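\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CC}{\mathbf C}
\newcommand{\HC}{\mathrm H\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\newcommand{\cExt}{\mathcal E\mathit{xt}}
\newcommand{\cDer}{\mathcal D\mathit{er}}
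\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Qch}{\mathsf{Qch}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Inj}{\mathsf{Inj}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}

\title[Hochschild cohomology of arbitrary ringed spaces]{Hochschild cohomology of arbitrary ringed spaces and of quasi-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hochschild cohomology, ringed spaces, quasi-coherent sheaves}
\subjclass{13D10, 14A22, 18E15}

\begin{document}
\begin{abstract}
Lowen and Van den Bergh compared the Hochschild complex of the category of sheaves of modules on a quasi-compact separated scheme with Swan's complex and with the Hochschild complex of the category of quasi-coherent sheaves. We study these comparisons without the hypotheses. For every ringed space we identify the first complex with the derived endomorphisms of the structure sheaf as a bimodule, and over a field we realize it by a flabby sheaf of $B_\infty$-algebras. This yields Swan's complex for every scheme. On a quasi-separated scheme the comparison with quasi-coherent sheaves always holds on the derived level. On the abelian level it holds in degrees at most one, is injective in degree two, and holds in all degrees for locally noetherian schemes. In general it is false: over every field we give a quasi-compact counterexample and a separated one.
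\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Most of our results hold over any commutative base ring $k$. In this introduction $k$ is a field.

\medskip

In \cite{LV} Lowen and Van den Bergh attach to a $k$-linear abelian category $\cA$ a $B_\infty$-algebra $\CC_\ab(\cA)$, whose cohomology $\HC^*_\ab(\cA)$ governs the deformations of $\cA$. For a ringed space $(X,\cO)$ they put $\CC(X)=\CC_\ab(\Mod(X))$. Their comparison theorem \cite[\S7.5--7.8]{LV} says that if $X$ is a \emph{quasi-compact separated} scheme with diagonal $\delta$, then
\begin{gather}
\CC(X)\simeq \RHom_{X\times X}(\delta_*\cO,\delta_*\cO),\label{old1}\\
\CC(X)\cong\CC_\ab(\Qch(X))\cong \CC_\ab(\coh(X)),\label{old2}
\end{gather}
where $X$ is taken noetherian for the last term. Here $\simeq$ denotes an isomorphism in the derived category and $\cong$ an isomorphism in $\Ho(B_\infty)$. The right hand side of \eqref{old1} is Swan's Hochschild complex \cite{Swan}. We determine what becomes of these statements when the hypotheses on $X$ are dropped.

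\medskip

In \S\ref{s3} we show that \eqref{old1} is a case of a formula which needs no hypothesis at all. Let $(X,\cO)$ be any ringed space, possibly non-commutative, and put $\cO^e=\cO^{\op}\otimes\cO$. We prove (Theorems \ref{bimod}, \ref{binf}, \ref{swan} and Corollary \ref{locglob}):
\begin{itemize}
\item $\CC(X)\simeq\RHom_{\cO^e}(\cO,\cO)$, and there is a spectral sequence
\[
H^p(X,\cExt^q_{\cO^e}(\cO,\cO))\Rightarrow\HC^{p+q}(X).
\]
\item There is a flabby sheaf of $B_\infty$-algebras $\cB$ with $\cB(W)\cong\CC(W)$ for \emph{every} open $W\subset X$.
\item If $X$ is any scheme, then $\CC(X)\simeq\RHom_{X\times X}(R\delta_*\cO,R\delta_*\cO)$.
\end{itemize}

In \S\ref{s4} we turn to \eqref{old2}. For any quasi-separated scheme $X$ we prove (Theorems \ref{derived}, \ref{abelian} and Corollary \ref{cases}):
\begin{itemize}
\item $\CC(X)$ is isomorphic in $\Ho(B_\infty)$ to the Hochschild complex of the standard DG-enhancement of $D^+_{\mathrm{qc}}(X)$.
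\item There is a canonical morphism $\rho:\CC_\ab(\Qch(X))\to\CC(X)$ in $\Ho(B_\infty)$. It is bijective on cohomology in degrees $\le1$, and injective in degree $2$ with an explicit image.
\item $\rho$ is an isomorphism if $X$ is locally noetherian, or if $X$ is semi-separated and has a locally finite affine covering.
\end{itemize}

One would like $\rho$ to be an isomorphism always. In \S\ref{s5} we show that this is false, and that no other isomorphism can take its place (Theorems \ref{ex1}, \ref{ex2}, \ref{ex3}). Over every field $k$:
\begin{itemize}
\item There is a quasi-compact quasi-separated scheme, and also a separated scheme, for which $\rho$ is not surjective in degree $2$ and the graded rings $\HC^*_\ab(\Qch(X))$ and $\HC^*(X)$ are not isomorphic.
\item There is a smooth, locally noetherian scheme for which the graded rings $\HC^*_\ab(\coh(X))$ and $\HC^*(X)$ are not isomorphic.
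\end{itemize}
So neither quasi-compactness nor separatedness can simply be deleted from \eqref{old2}, and our range of degrees is optimal. We make no claim about $\Qch(X)$ when $X$ is not quasi-separated.

\medskip

We now discuss earlier work. If $X$ has a basis of acyclic opens, then \cite[Thm.\ 7.3.1]{LV} and the Gerstenhaber--Schack comparison theorem \cite{GS,LVcct} describe $\CC(X)$ by presheaves of bimodules on that basis. Lowen \cite{Lsheaf} constructed on a scheme a sheaf of $B_\infty$-algebras which computes $\CC(W)$ for quasi-compact $W$, and deduced a local-to-global spectral sequence for quasi-compact schemes. A spectral sequence for general ringed spaces, based on hypercoverings, is announced in \cite{Lsheaf,Lsupp} as work in progress of Lowen and Van den Bergh. We know of no written account of it, and our proof uses no hypercoverings. For separated schemes, sheaf theoretic definitions of Hochschild cohomology are studied in \cite{Swan,Darbas,Farr}, and our passage from $\cO^e$ to $X\times X$ is the familiar localization argument.

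Dinh Van, Liu and Lowen \cite[\S3]{DLL} observed that the comparison with $\Qch(X)$ extends to quasi-compact semi-separated schemes. For quasi-compact separated schemes, the relation between Swan's complex and the derived category follows from To\"en's kernel theorem \cite{Toen}. Our main tools are Keller's bimodule argument \cite{Keller} and the censoring principle of \cite{LV}. The counterexamples start from Verdier's observation \cite{Verdier} that an injective module may have higher cohomology on a quasi-compact open set, and Theorem \ref{ex1} uses his device of doubling an affine scheme.

\section{Preliminaries, conventions and notations}
\subsection{Hochschild complexes}
From now on $k$ is a commutative ring. Categories are $k$-linear, modules are right modules, and unadorned tensor products are over $k$. We enlarge the universe whenever a category has to be small. An $\fa$-$\fb$-bimodule $Y$ has values $Y(B,A)$, contravariant in $B\in\fb$ and covariant in $A\in\fa$.

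For each DG-category $\fa$ we fix a $k$-cofibrant resolution $\bar\fa\to\fa$ \cite[\S2.3]{LV}. Full subcategories receive the restricted resolution. If $\fa$ is a linear category, we take $\bar\fa$ with free terms in degrees $\le0$, and we take $\bar\fa=\fa$ if $k$ is a field. Derived categories of bimodules are always formed over these resolutions. For an $\fa$-bimodule $M$, the complex $\CC(\fa,M)$ is the product total complex with columns
\[
\prod_{A_0,\dots,A_p}\Hom_k\bigl(\bar\fa(A_{p-1},A_p)\otimes\dots\otimes\bar\fa(A_0,A_1),M(A_0,A_p)\bigr).
\]
It computes $\RHom_{\bar\fa^{\op}\otimes\bar\fa}(\bar\fa,M)$. The $B_\infty$-algebra $\CC(\fa)=\CC(\fa,\bar\fa)\simeq\CC(\fa,\fa)$ is written $\CC_{\mathrm{sh}}(\fa)$ in \cite{LV}. Two facts are visible from the formula.
\begin{enumerate}
\item[(H1)] Let $\fa$ be linear and $H^iM=0$ for $i<n$. Then $\HC^i(\fa,M)=0$ for $i<n$, and $\HC^n(\fa,M)\to\prod_AH^nM(A,A)$ is injective.
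\item[(H2)] (Censoring.) Suppose that the objects are partially ordered and that $\bar\fa(A,A')=0$ unless $A\le A'$. A map $M\to M'$ which is a quasi-isomorphism at all pairs $A\le A'$ induces a quasi-isomorphism $\CC(\fa,M)\to\CC(\fa,M')$.
\end{enumerate}

By definition $\CC_\ab(\cA)=\CC(\Inj\Ind\cA)$. If $\cA$ has enough injectives, then $\CC_\ab(\cA)\cong\CC(\Inj\cA)$ \cite[Thm.\ 6.6]{LV}, and we use this identification throughout.

\subsection{Bimodules and Keller's theorem}
For $\fa$-$\fb$-bimodules $Y,Y'$ put
\begin{align*}
\Hom_\fb(Y,Y')(A,A')&=\Hom_\fb(Y(-,A),Y'(-,A')),\\
\Hom_{\fa^\op}(Y,Y')(B,B')&=\Hom_{\fa^\op}(Y(B',-),Y'(B,-)).
\end{align*}
Let $\bar Y\to Y$ be a semi-free resolution over $\bar\fa^\op\otimes\bar\fb$. The inclusions into the zeroth columns are quasi-isomorphisms, natural in $Y'$:
\begin{equation}\label{swap}
\CC(\fa,\Hom_{\bar\fb}(\bar Y,Y'))\longleftarrow\Hom_{\bar\fa^\op\otimes\bar\fb}(\bar Y,Y')\longrightarrow\CC(\fb,\Hom_{\bar\fa^\op}(\bar Y,Y')).
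\end{equation}
Indeed, the outer terms are obtained by replacing $\bar Y$ by its bar resolution over $\bar\fa$ or over $\bar\fb$. The three inner $\Hom$'s compute the corresponding $\RHom$'s.

The two actions on $Y$ give maps $\lambda:\fa\to\RHom_\fb(Y,Y)$ and $\omega:\fb\to\RHom_{\fa^\op}(Y,Y)$. By \eqref{swap} they induce
\[
\CC(\fa)\xrightarrow{\ \lambda_*\ }\RHom_{\fa^\op\otimes\fb}(Y,Y)\xleftarrow{\ \omega_*\ }\CC(\fb).
\]
The map $\lambda_*$ comes from the functor $-\otimes^L_\fa Y$, so it is multiplicative on cohomology.

\begin{theorem}[{\cite[\S4.4, 4.5]{Keller}, see \cite[\S4.1]{LV}}]\label{keller}
The Hochschild complex of the arrow category of $\bar Y$, with its $B_\infty$-maps to $\CC(\fa)$ and $\CC(\fb)$, is the homotopy pullback of $\lambda_*$ and $\omega_*$. Hence if $\lambda_*$ is a quasi-isomorphism, there is a morphism $\phi_Y:\CC(\fb)\to\CC(\fa)$ in $\Ho(B_\infty)$ such that $\lambda_*\phi_Y=\omega_*$ in $D(k)$.
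\end{theorem}

We need the following version with coefficients of \cite[Prop.\ 4.3.4]{LV}.

\begin{lemma}\label{restr}
Let $\fa\subset\fb$ be a full subcategory and let $M$ be a $\fb$-bimodule. Suppose that
\[
M(B,B')\to\RHom_{\fa^\op}(\fb(B',-),M(B,-))
\]
is a quasi-isomorphism for all $B,B'$ or, in the situation of \textup{(H2)}, for all $B\le B'$. Then the restriction $\CC(\fb,M)\to\CC(\fa,M)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $Y$ and $Y'$ be the $\fa$-$\fb$-bimodules obtained by restricting $\fb$ and $M$. The map in question factors as
\[
\CC(\fb,M)\to\RHom_{\fa^\op\otimes\fb}(Y,Y')\to\CC(\fa,M).
\]
Under \eqref{swap}, the first arrow is induced by the map in the statement. The second is induced by the Yoneda isomorphism $\RHom_\fb(Y,Y')(A,A')\simeq M(A,A')$.
\end{proof}

\subsection{Injectives}\label{inj}
Let $\cA$ be a Grothendieck category and $\fii=\Inj\cA$. For a bounded below complex $M$ and any complex $N$ over $\cA$ we have, naturally in $N$,
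\begin{equation}\label{yon}
\RHom_{\fii^\op}(\Hom(M,-),\Hom(N,-))\simeq\RHom_\cA(N,M).
\end{equation}
This is the argument of \cite[Lemma 5.3.3]{LV}: if $M\to J$ is an injective resolution, then $\Hom(J,-)\to\Hom(M,-)$ is a resolution by representable modules. Under \eqref{yon}, the evident map from $\Hom(N,M)$ to the left hand side is the canonical map to the right hand side.

A class $c\in\HC^n(\fii)$ is a map $\fii\to\fii[n]$ in the derived category of bimodules, so it acts naturally on $\fii^\op$-modules. By \eqref{yon}, its action on $\Hom(M,-)$ is a class
\[
\chi_M(c)\in\Ext^n_\cA(M,M),
\]
and $f\chi_M(c)=\chi_N(c)f$ for every $f:M\to N$.

If $\fb\subset\cA$ is a generating full subcategory, then $M\mapsto\Hom(-,M)|_\fb$ is fully faithful and has an exact left adjoint \cite{GP}. It therefore preserves injectives, and
\begin{equation}\label{gp}
\Hom(I,J)\simeq\RHom_\fb(\Hom(-,I),\Hom(-,J))\qquad(I,J\in\fii).
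\end{equation}
The same reasoning applies to the functor which views a sheaf of modules as a presheaf on a basis of the topology.

\subsection{Complexes of sheaves}\label{limp}
Adapting a term from \cite{Spa}, we call a complex of sheaves $\mathcal F$ \emph{limp} if $\mathcal F(W)\to R\Gamma(W,\mathcal F)$ is a quasi-isomorphism for every open $W$. Bounded below complexes of flabby sheaves are limp. If $I$ is an injective $\cO$-module, then $\cHom(M,I)$ is flabby for every module $M$. It is limp for every complex $M$, since its sections over $W$ compute $\RHom_W(M,I)=R\Gamma(W,R\cHom(M,I))$.

Products of limp complexes are limp, as one sees by taking the product of their K-injective resolutions. Limpness has the two out of three property in sequences which are short exact on sections. It therefore passes to the limit of a tower which is surjective on sections. Finally, if a map of limp complexes is a quasi-isomorphism on the opens of a basis, then it is one on stalks, and hence on every open set.

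\section{Hochschild cohomology for ringed spaces}\label{s3}
\subsection{A flabby Hochschild complex}
Let $(X,\cO)$ be a $k$-linear ringed space. For an open embedding $j:W\to X$ put $\fii_W=\Inj\Mod(W)$, so that $\CC(W)=\CC(\fii_W)$. We write $\fii=\fii_X$ and $\Hom_W(M,N)=\Hom(M|_W,N|_W)$. Both $j^*$ and $j_*$ preserve injectives, and $j_*$ identifies $\fii_W$ with a full subcategory of $\fii$. These inclusions define the restriction maps between the complexes $\CC(W)$, as in \cite[\S7.9]{LV}.

\begin{lemma}\label{open}
Let $M$ be an $\fii$-bimodule such that $M(I,J)\to M(I,j_*j^*J)$ is a quasi-isomorphism for all $I,J$. Then $\CC(\fii,M)\to\CC(\fii_W,M)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The restriction of $\fii(J,-)$ to $\fii_W$ is represented by $j_*j^*J$. Now apply Lemma \ref{restr}.
\end{proof}

We keep the category $\fii$ fixed and localize only the coefficients:
\[
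\cC(W)=\CC(\fii,\Hom_W(-,-)).
\]

\begin{proposition}\label{flabby}
$\cC$ is a complex of flabby sheaves in degrees $\ge0$. The restriction maps $\cC(W)\to\CC(W)$ are quasi-isomorphisms, compatible with inclusions of open sets.
\end{proposition}
\begin{proof}
Since $\bar\fii$ has free terms in degrees $\le0$, each $\cC^n$ is a product of flabby sheaves $\cHom(I,J)$, and it vanishes for $n<0$. The second assertion follows from Lemma \ref{open}.
\end{proof}

\subsection{Sheaves of bimodules}
Apply a functorial semi-free resolution in degrees $\le0$ to the algebras $\cO(U)$. This gives a presheaf of DG-algebras $R\to\cO$. Let $\bar\cO$ be its sheafification and put $\bar\cO^e=\bar\cO^\op\otimes\bar\cO$. If $\cO$ is flat over $k$, then $\bar\cO^e\to\cO^e$ is a quasi-isomorphism, and the bars may be erased in the statements below.

For a bounded below complex $Q$ of $\cO$-bimodules, define $\cC_Q$ by
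\[
\cC_Q(W)=\CC\bigl(\fii,\ (I,J)\mapsto\Hom_W(\cHom(Q,I),J)\bigr).
\]
Here $\cHom$ refers to the right module structure of $Q$, and the left structure makes $\cHom(Q,I)$ a right module. We have $\cC_\cO=\cC$. Since $I$ and $J$ are injective, $Q\mapsto\cC_Q(W)$ is exact and preserves quasi-isomorphisms.

\begin{theorem}\label{bimod}
For every ringed space and every $Q$ as above we have $\cC_Q\simeq R\cHom_{\bar\cO^e}(\cO,Q)$, linearly over the center of $\cO$, and $\cC_Q(W)\simeq\RHom_{\bar\cO^e|_W}(\cO,Q)$ for all open $W$. In particular
\[
\CC(X)\simeq\RHom_{\bar\cO^e}(\cO,\cO).
\]
\end{theorem}
\begin{proof}
After passing to the Godement resolution we may assume that the terms of $Q$ are flabby. A subscript $U$ on a sheaf will mean restriction to $U$ followed by extension by zero.

Let $\fu$ be the category whose objects are all open subsets of $X$, with $\fu(U,V)=\cO(U)$ if $U\subset V$ and $\fu(U,V)=0$ otherwise. Its modules are the presheaves of $\cO$-modules. We use the resolution $\bar\fu$ defined in the same way from $R$. It satisfies the hypothesis of (H2).

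\smallskip\noindent\textbf{Step 1.} Let $P$ be the total complex of the bar construction
\[
P_p=\bigoplus_{U_0\subset\dots\subset U_p}\bigl(\bar\cO\otimes R(U_{p-1})\otimes\dots\otimes R(U_0)\otimes\bar\cO\bigr)_{U_0}.
\]
We claim that multiplication $P\to\bar\cO$ is a quasi-isomorphism. Let $\bar\fu_x$ be the full subcategory of neighborhoods of a point $x$. The stalk $P_x$ is the two-sided bar construction over $\bar\fu_x$ of the constant right module and the constant left module with value $\bar\cO_x$. The left module is the filtered colimit over $V\ni x$ of the representable modules $\bar\fu_x(V,-)$. For each of these, the bar construction is quasi-isomorphic by its augmentation to $\bar\cO_x$. Passing to the colimit proves the claim.

Filtering by the degree of the generators gives an exhaustive, graded split filtration of $P$ whose quotients are sums of shifts of modules $\bar\cO^e_U$. Since $Q$ is limp, $\Hom(\bar\cO^e_U,Q)=Q(U)$ computes $\RHom(\bar\cO^e_U,Q)$. Induction and passage to the limit show that $\Hom(P,Q)$ computes $\RHom_{\bar\cO^e}(\cO,Q)$. The same holds over any open $W$.

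Let $Q^W$ be the $\fu$-bimodule with $Q^W(U,V)=Q(U\cap W)$ for $U\subset V$, and zero otherwise. By the definition of $P$,
\begin{equation}\label{PQ}
\cHom_{\bar\cO^e}(P,Q)(W)=\CC(\fu,Q^W).
\end{equation}

\smallskip\noindent\textbf{Step 2.} Consider the $\fii$-$\fu$-bimodules
\[
Y(V,I)=\Hom(Q_V,I)=\Gamma(V,\cHom(Q,I)),\qquad Y_W(V,I)=I(V\cap W).
\]
The presheaf $Y_W(-,J)$ underlies the injective sheaf $j_*j^*J$, so it is an injective $\fu$-module. Hence
\begin{equation}\label{side1}
\Hom_W(\cHom(Q,I),J)\to\Hom_{\bar\fu}(\bar Y,Y_W)(I,J)
\end{equation}
is a quasi-isomorphism for all $I,J$.

On the other side, evaluation of a map $Q_V\to I$ on sections of $Q$ defines a morphism of $\fu$-bimodules
\begin{equation}\label{side2}
Q^W\to\Hom_{\bar\fii^\op}(\bar Y,Y_W).
\end{equation}
By \eqref{yon}, the value of the target at $(U,V)$ is $R\Gamma(U\cap W,Q_V)$. For $U\subset V$ this is $R\Gamma(U\cap W,Q)$, which is $Q(U\cap W)$ by flabbiness. So \eqref{side2} is a quasi-isomorphism whenever $U\subset V$.

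\smallskip\noindent\textbf{Step 3.} By \eqref{side1}, \eqref{swap}, \eqref{side2} and (H2), all arrows in
\begin{multline*}
\cC_Q(W)\to\CC(\fii,\Hom_{\bar\fu}(\bar Y,Y_W))\leftarrow\Hom_{\bar\fii^\op\otimes\bar\fu}(\bar Y,Y_W)\\
\to\CC(\fu,\Hom_{\bar\fii^\op}(\bar Y,Y_W))\leftarrow\CC(\fu,Q^W)
\end{multline*}
are quasi-isomorphisms. They are strictly natural in $W$. They also commute with right multiplication by central sections of $\cO$ over $W$. Together with \eqref{PQ} this proves the theorem.
\end{proof}

\begin{corollary}\label{locglob}
For every ringed space there is a convergent first quadrant spectral sequence
\[
E_2^{pq}=H^p(X,\cExt^q_{\bar\cO^e}(\cO,\cO))\Rightarrow\HC^{p+q}(X).
\]
The sheaf $\cExt^q_{\bar\cO^e}(\cO,\cO)$ is associated to the presheaf $W\mapsto\HC^q(W)$.
\end{corollary}
\begin{proof}
Take the hypercohomology spectral sequence of $\cC$.
\end{proof}

\subsection{A sheaf of $B_\infty$-algebras}
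In this section $k$ is a field. A flabby sheaf of vector spaces is then injective, by Baer's criterion, since the subsheaves of $k_U$ are the $k_V$ with $V\subset U$ open.

Write $\cH(I,J)=\cHom(I,J)$, and let $\cB$ be the Hochschild complex of $\fii$ as a category enriched in sheaves:
\[
\cB^p=\prod_{I_0,\dots,I_p}\cHom_k\bigl(\cH(I_{p-1},I_p)\otimes\dots\otimes\cH(I_0,I_1),\cH(I_0,I_p)\bigr).
\]
Substitution of cochains into one another makes $\cB$ a sheaf of $B_\infty$-algebras, by the usual formulas. Its terms are flabby because the sheaves $\cH(I_0,I_p)$ are injective over $k$. Evaluating a cochain on global morphisms gives a map $\cB\to\cC$. The composite $\cB(W)\to\cC(W)\to\CC(W)$ commutes with substitution, so it is a $B_\infty$-morphism.

\begin{theorem}\label{binf}
For every ringed space over a field and every open $W$, the $B_\infty$-morphism $\cB(W)\to\CC(W)$ is a quasi-isomorphism.
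\end{theorem}
\begin{proof}
For a bimodule $Q$, define $\cB_Q$ by replacing the coefficients $\cH(I_0,I_p)$ by the flabby sheaves $\cHom(\cHom(Q,I_0),I_p)$. Exact sequences of flabby sheaves split over $k$, so $Q\mapsto\cB_Q^p(W)$ is exact. Resolving $\cO$ by injective bimodules, we see that it suffices to prove that $\cB_Q(W)\to\cC_Q(W)$ is a quasi-isomorphism when $Q$ is an injective bimodule. Such a $Q$ is also injective as a right module, so $Q\in\fii$.

By Theorem \ref{bimod}, $\cC_Q(W)$ has no cohomology in positive degrees. We check the same for $\cB_Q(W)$. The bar resolution of the right $\cO$-module $\cH(Q,I)$ yields a resolution of the coefficients by the flabby sheaves
\[
\cHom_k(\cH(Q,I)\otimes\cO^{\otimes n},J),\qquad n\ge0.
\]
For fixed $n$, the Hochschild complex with these coefficients is a resolution of $\cHom_k(\cO^{\otimes n},Q)(W)$. A contracting homotopy is given by inserting the object $Q$ and its identity map. Thus $\cB_Q(W)$ is quasi-isomorphic to the sections over $W$ of $\cHom_{\cO^e}(\cO^{\otimes\bullet+2},Q)$. This complex is exact in positive degrees because $Q$ is injective.

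It remains to compare $H^0$. We have $\cB^0_Q=\cC^0_Q$, so the map on $H^0$ is injective. A $0$-cocycle of $\cC_Q(W)$ is a natural transformation $\theta_I:\cH(Q,I)|_W\to I|_W$. Put $q=\theta_Q(\mathrm{id})$. Then $\theta_I(f)=f(q)$ for global $f:Q\to I$, and hence for local $f$, since $\cH(Q,I)$ is flabby. So $\theta$ commutes with local morphisms, and it is a cocycle of $\cB_Q(W)$.
\end{proof}

\subsection{Relation to Swan's definition}
\begin{theorem}\label{swan}
Let $X$ be any scheme which is flat over $k$. Let $X'\subset X\times X$ be an open subscheme in which the diagonal is a closed immersion $i:X\to X'$. Then $i_*\cC\simeq R\cHom_{X'}(i_*\cO,i_*\cO)$ and
\[
\CC(X)\simeq\RHom_{X\times X}(R\delta_*\cO,R\delta_*\cO).
\]
If $X$ is semi-separated, then $R\delta_*\cO=\delta_*\cO$ and \eqref{old1} holds as it stands.
\end{theorem}
\begin{proof}
Put $\mathcal S=i^{-1}\cO_{X'}$. The map $\cO^e\to\mathcal S$ is a localization on every stalk. Hence restriction of scalars $\Mod(\mathcal S)\to\Mod(\cO^e)$ is exact and fully faithful, with an exact left adjoint. The same is true of $i_*:\Mod(\mathcal S)\to\Mod(X')$. Both functors therefore preserve injective resolutions, as well as $\cHom$. The first formula now follows from Theorem \ref{bimod}. The second follows from the first, because derived direct image along $X'\to X\times X$ is fully faithful. In the semi-separated case $\delta$ is affine.
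\end{proof}

\subsection{Affine schemes}
The isomorphism $\CC(\Spec A)\cong\CC(A)$ is in \cite{LV}. We need to know that a particular bimodule induces it.

\begin{lemma}\label{affine}
Let $X=\Spec A$ and $\Gamma=\Gamma(X,-)$. The maps
\[
\CC(X)\xrightarrow{\lambda_*}\CC\bigl(\fii,(I,J)\mapsto\Hom_A(\Gamma I,\Gamma J)\bigr)\xleftarrow{\omega_*}\CC(A)
\]
associated to the $\fii$-$A$-bimodule $\Gamma$ are quasi-isomorphisms. They are $A$-linear on cohomology.
\end{lemma}
\begin{proof}
The functor $\Gamma$ has an exact left adjoint, so $\Gamma J$ is injective. The middle term is therefore $\RHom_{\fii^\op\otimes A}(\Gamma,\Gamma)$, and $\omega_*$ is a quasi-isomorphism by \eqref{yon}. Linearity is clear.

Let $\fb\subset\fu$ consist of the affine opens, and put $Y(V,I)=I(V)$. We identify $A$ with the full subcategory on the object $X$. Restriction gives a commutative diagram
\[
\begin{CD}
\CC(X)@>\lambda_*>>\RHom_{\fii^\op\otimes\fb}(Y,Y)@<\omega_*<<\CC(\fb)\\
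@|@VVV@VVV\\
\CC(X)@>\lambda_*>>\RHom_{\fii^\op\otimes A}(\Gamma,\Gamma)@<\omega_*<<\CC(A).
\end{CD}
\]
The upper $\lambda_*$ is a quasi-isomorphism by \S\ref{inj}. The upper $\omega_*$ is one by \eqref{yon} and (H2), since $H^{>0}(V,\cO)=0$ for affine $V$. For affine $V\subset V'$ we have $\RHom_A(\cO(V'),\cO(V))=\cO(V)$, because $A\to\cO(V')$ is a flat epimorphism. So the right vertical arrow is a quasi-isomorphism by Lemma \ref{restr}. Hence so are the middle vertical arrow and the lower $\lambda_*$.
\end{proof}

\section{Quasi-coherent sheaves over a quasi-separated scheme}\label{s4}
\subsection{The basic comparison}
Let $X$ be a quasi-separated scheme over $k$. We let $\fb$ be one of the following categories:
\begin{enumerate}
\item[(a)] $\fq=\Inj\Qch(X)$;
\item[(b)] the DG-category $\fd$ of bounded below complexes of injective $\cO$-modules with quasi-coherent cohomology, for which $H^0(\fd)=D^+_{\mathrm{qc}}(X)$;
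\item[(c)] $\coh(X)$, when $X$ is locally noetherian.
\end{enumerate}
In each case let $Y$ be the $\fii$-$\fb$-bimodule $Y(B,I)=\Hom_X(B,I)$. The map $\lambda$ need not be a quasi-isomorphism, since $\fb$ need not generate $\Mod(X)$. Nevertheless we have the following.

\begin{proposition}\label{basic}
In all three cases $\lambda_*:\CC(X)\to\RHom_{\fii^\op\otimes\fb}(Y,Y)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
\textbf{Step 1.} Put $Y_W(B,I)=\Hom_W(B,I)$ and
\[
\mathcal D(W)=\CC(\fii,\Hom_{\bar\fb}(\bar Y,Y_W)).
\]
Composition defines a map of complexes of sheaves $\cC\to\mathcal D$, which is $\lambda_*$ on global sections. Each $W\mapsto Y_W(B,I)$ is limp. As $\bar Y$ is semi-free, $W\mapsto\Hom_{\bar\fii^\op\otimes\bar\fb}(\bar Y,Y_W)$ is built from these by shifts, products, extensions and the limit of a tower. So it is limp by \S\ref{limp}, and $\mathcal D$ is limp by \eqref{swap}. It therefore suffices to show that $\cC(W)\to\mathcal D(W)$ is a quasi-isomorphism for $W=\Spec A$ affine.

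\smallskip\noindent\textbf{Step 2.} Write $\Gamma=\Gamma(W,-)$ and $j:W\to X$. By Lemma \ref{open} we may restrict both complexes to $\fii_W$. The map becomes $\lambda_*$ for the $\fii_W$-$\fb$-bimodule $(B,I)\mapsto\Hom_W(B,I)$.

For an injective $A$-module $N$ put $Z(B,N)=\Hom_A(\Gamma B,N)$. The map $\widetilde{\Gamma B}\to B|_W$ is a quasi-isomorphism for all $B\in\fb$. Hence $\Hom_W(B,I)\to Z(B,\Gamma I)$ is a quasi-isomorphism of bimodules, and $\lambda$ factors as
\[
\Hom_W(I,J)\to\Hom_A(\Gamma I,\Gamma J)\to\RHom_\fb(Z(-,\Gamma I),Z(-,\Gamma J)).
\]
The first arrow induces a quasi-isomorphism on Hochschild complexes by Lemma \ref{affine}. It remains to show that for injective $A$-modules $N,N'$ the map
\begin{equation}\label{ZZ}
\Hom_A(N,N')\to\RHom_\fb(Z(-,N),Z(-,N'))
\end{equation}
is a quasi-isomorphism.

\smallskip\noindent\textbf{Step 3.} Since $X$ is quasi-separated, $j$ is quasi-compact and quasi-separated. So $j_*$ and its derived functors preserve quasi-coherence. In particular $j_*:\Qch(W)\to\Qch(X)$ is a fully faithful right adjoint to the exact functor $j^*$, and $j_*\widetilde N\in\fq$.

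In cases (a) and (c) we have $Z(-,N)=\Hom_X(-,j_*\widetilde N)$. In case (a), \eqref{ZZ} follows from Yoneda's lemma. In case (c) it follows from \eqref{gp}, because a quasi-coherent sheaf on a locally noetherian scheme is the union of its coherent subsheaves \cite[9.4.9]{EGA}.

In case (b), choose an injective resolution $\widetilde N\to J$ in $\Mod(W)$. Then $j_*J\in\fd$. Moreover $N\to\Gamma J$ is a homotopy equivalence, since it is a quasi-isomorphism of bounded below complexes of injective $A$-modules. Let $r$ be a homotopy inverse. The maps
\[
\Hom_X(B,j_*J)=\Hom_W(B,J)\to\Hom_A(\Gamma B,\Gamma J)\xrightarrow{r}Z(B,N)
\]
are quasi-isomorphisms, natural in $B\in\fd$. By Yoneda's lemma, \eqref{ZZ} becomes $r^*:\Hom_A(N,N')\to\Hom_A(\Gamma J,N')$, which is a quasi-isomorphism.
\end{proof}

\subsection{The derived category}
\begin{theorem}\label{derived}
For every quasi-separated scheme $X$ we have $\CC(X)\cong\CC(\fd)$ in $\Ho(B_\infty)$.
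\end{theorem}
\begin{proof}
By \eqref{yon}, $\omega$ is the canonical map $\Hom_X(B,B')\to\RHom_X(B,B')$. This is a quasi-isomorphism for $B,B'\in\fd$. Apply Proposition \ref{basic} and Theorem \ref{keller}.
\end{proof}

\subsection{The abelian category}
Take $\fb=\fq$. Proposition \ref{basic} and Theorem \ref{keller} give a morphism in $\Ho(B_\infty)$
\[
\rho=\phi_Y:\CC_\ab(\Qch(X))\to\CC(X).
\]
Below, $\Ext_X$ is always computed in $\Mod(X)$.

\begin{theorem}\label{abelian}
Let $X$ be a quasi-separated scheme. There is an exact triangle
\[
\CC_\ab(\Qch(X))\xrightarrow{\rho}\CC(X)\to\CC(\fq,\tau_{\ge2}\RHom_X(-,-))\to.
\]
The map $\rho$ is bijective on cohomology in degrees $\le1$, and the sequence
\begin{equation}\label{deg2}
0\to\HC^2_\ab(\Qch(X))\xrightarrow{\rho}\HC^2(X)\xrightarrow{(\chi_F)_F}\prod_{F\in\fq}\Ext^2_X(F,F)
\end{equation}
is exact.
\end{theorem}
\begin{proof}
Put $T=\RHom_{\fii^\op}(Y,Y)$. By \eqref{yon} we have $H^qT(F,F')=\Ext^q_X(F,F')$; this is the bimodule denoted $\RHom_X(-,-)$ in the statement. The map $\omega$ identifies $\fq$ with $H^0T$. An extension of quasi-coherent sheaves is quasi-coherent, so it splits if the subobject lies in $\fq$. Hence $H^1T=0$, and the cone of $\omega$ is $\tau_{\ge2}T$. Since $\lambda_*\rho=\omega_*$, we obtain the triangle.

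The remaining claims follow from (H1). For \eqref{deg2}, note that the component of $\lambda_*(c)$ in $H^2T(F,F)$ is the action of $c$ on $Y(F,-)$, which is $\chi_F(c)$.
\end{proof}

\begin{corollary}\label{cases}
The morphism $\rho$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $X$ is locally noetherian;
\item $X$ is semi-separated and has a locally finite covering by affine opens.
\end{enumerate}
If $X$ is noetherian, separated or not, then also $\CC_\ab(\coh(X))\cong\CC(X)$.
\end{corollary}
\begin{proof}
We must show that $\Ext^q_X(F',F)=0$ for $F,F'\in\fq$ and $q>0$. In case (1), every quasi-coherent sheaf embeds in a quasi-coherent sheaf which is injective in $\Mod(X)$ \cite[Thm.\ II.7.18]{RD}. So $F$ is injective in $\Mod(X)$.

In case (2), let $j_\alpha:U_\alpha=\Spec A_\alpha\to X$ be the covering. Embed $F(U_\alpha)$ in an injective $A_\alpha$-module $N_\alpha$, and put $G=\prod_\alpha j_{\alpha*}\widetilde N_\alpha$. This product is locally finite, so $G$ is quasi-coherent, and $F$ is a direct summand of $G$. Choose injective resolutions $\widetilde N_\alpha\to J_\alpha$ in $\Mod(U_\alpha)$. As $j_\alpha$ is affine, $j_{\alpha*}J_\alpha$ resolves $j_{\alpha*}\widetilde N_\alpha$. By local finiteness, $\prod_\alpha j_{\alpha*}J_\alpha$ is an injective resolution of $G$. Therefore
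\[
\Ext^q_X(F',G)=\prod_\alpha\Ext^q_{A_\alpha}(F'(U_\alpha),N_\alpha)=0\qquad(q>0).
\]

Finally, if $X$ is noetherian then $\Ind\coh(X)=\Qch(X)$, so $\CC_\ab(\coh(X))=\CC(\fq)$.
\end{proof}

\section{Counterexamples}\label{s5}
In this section $k$ is an arbitrary field. We will distinguish graded rings by the structure of their degree $2$ part as a module over their degree $0$ part.

\subsection{Splitting off the structure sheaf}
Let $X$ be a scheme over $k$. By Theorem \ref{bimod}, $\cC$ is a complex of $\cO$-modules with $H^0\cC=\cO$ and $H^1\cC=\cExt^1_{\cO^e}(\cO,\cO)=\cDer_k(\cO)$. For open $V\subset X$, let $K^n(V)$ be the $n$-th hypercohomology of $\tau_{\ge1}\cC$ on $V$. These groups satisfy Mayer--Vietoris, and $K^1(V)=\Gamma(V,\cDer_k(\cO))$.

\begin{lemma}\label{split}
There is a decomposition of $\Gamma(X,\cO)$-modules
\[
\HC^n(X)=H^n(X,\cO)\oplus K^n(X)
\]
whose first projection is $\chi_\cO$. If $X=\Spec A$, then $K^n(X)=\HC^n(A)$ for $n\ge1$.
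\end{lemma}
\begin{proof}
Let $\mathcal G(V)$ be the Hochschild complex of $\fii$ with coefficients in $(I,J)\mapsto\Hom_k(I(X),J(V))$. It is the standard complex for $\RHom_{\fii^\op}(\Gamma(X,-),\Gamma(V,-))$. By \eqref{yon}, $\mathcal G$ is a flabby resolution of $\cO$. Letting morphisms act on sections gives an $\cO$-linear map $\cC\to\mathcal G$. It is the identity on $H^0=\cO$ and induces $\chi_\cO$ on global cohomology. Hence $\cC\simeq\cO\oplus\tau_{\ge1}\cC$. The last claim follows from Lemma \ref{affine}.
\end{proof}

If $X$ is quasi-separated, Theorem \ref{abelian} identifies $\HC^0_\ab(\Qch(X))$ with $\Gamma(X,\cO)$, and $\HC^2_\ab(\Qch(X))$ with a submodule of $\HC^2(X)$. By \eqref{deg2} and the naturality of $\chi$ we have:
\begin{equation}\label{efface}
\parbox{0.84\textwidth}{if $c\in\HC^2_\ab(\Qch(X))$, then every map $\cO\to F$ with $F\in\fq$ sends $\chi_\cO(c)$ to zero in $H^2(X,F)$.}
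\end{equation}

\subsection{A square zero extension of the plane}
Put $B=k[x,y]$, $\fm=(x,y)$ and $W=\Spec B\setminus\{\fm\}$. Let
\[
E=H^1(W,\cO)=B_{xy}/(B_x+B_y).
\]
This is the injective hull of $B/\fm$. By Matlis duality, $\Hom_B(E,E)=\hat B=k[[x,y]]$.

Let $A=B\oplus E$ with $E^2=0$, and put $U=\Spec A$. Since $E$ is $\fm$-torsion, $W$ is an open subscheme of $U$. The $A$-module
\[
A'=\Hom_B(A,E)=\hat B\oplus E
\]
is injective. The projection $A\to E$ induces an $A$-linear embedding $A\subset A'$. Its cokernel is $\hat B/B$, on which $E$ acts by zero.

\begin{lemma}\label{ring}
\begin{enumerate}
\item The map $E=H^1(W,\cO)\to H^1(W,\widetilde{A'})$ is bijective.
\item The restriction $K^1(U)\to K^1(W)$ is surjective.
\item The $\hat B$-module $\Hom_B(E,\HC^2(A))$ embeds in the fraction field of $\hat B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Completion does not change local cohomology, so $H^*_\fm(\hat B/B)=0$. The map in question is $H^2_\fm(A)\to H^2_\fm(A')$.

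(2) The $B$-module $K^1(W)$ is free on $\partial_x,\partial_y$. These operators act on $E$ and satisfy the Leibniz rule there, so they extend to derivations of $A$.

(3) Let $d:A\to\hat B/B$ be a derivation. Its restriction to $E$ is $B$-linear, and it vanishes because $\hat B/B$ has no $\fm$-torsion. Thus $d(a)=\partial_x(a)d(x)+\partial_y(a)d(y)$, and $d$ lifts to a derivation $A\to A'$. So $\HC^1(A,A')\to\HC^1(A,\hat B/B)$ is onto, and $\HC^2(A)$ embeds in $\HC^2(A,A')$.

Let $H$ be the second Hochschild homology of $A$. Since $A'$ is injective,
\[
\HC^2(A,A')=\Hom_A(H,A')=\Hom_B(H,E).
\]
Hence $\Hom_B(E,\HC^2(A))$ embeds in $\Hom_B(E,\Hom_B(H,E))=\Hom_B(H,\hat B)$. Hochschild homology commutes with localization and $A_x=B_x$, so $H_x=\Omega^2_{B_x}$. Thus $H$ has rank one over $B$, which proves the claim.
\end{proof}

\subsection{A quasi-compact example}
\begin{theorem}\label{ex1}
Let $X$ be obtained by gluing two copies $U_1,U_2$ of $U$ along $W$. Then $X$ is quasi-compact and quasi-separated, $\rho$ is not surjective in degree $2$, and the graded rings $\HC^*_\ab(\Qch(X))$ and $\HC^*(X)$ are not isomorphic.
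\end{theorem}
\begin{proof}
For any quasi-coherent $F$, Mayer--Vietoris gives $H^2(X,F)=H^1(W,F)$. Let $F\in\fq$ be the direct image of $\widetilde{A'}$ from $U_1$. By Lemma \ref{ring}(1), the natural map $\cO\to F$ is bijective on $H^2(X,-)$. So \eqref{efface} and Lemma \ref{split} give
\begin{equation}\label{incl}
\HC^2_\ab(\Qch(X))\subset K^2(X),\qquad\HC^2(X)=E\oplus K^2(X).
\end{equation}
In particular $\rho$ is not surjective.

Put $\Lambda=\Gamma(X,\cO)=B\oplus E\oplus E$. In \eqref{incl}, $\Lambda$ acts on the summand $E$ through $\Lambda_{\mathrm{red}}=B$. For a $\Lambda$-module $N$, let $r(N)$ be the supremum of the $r$ such that $E^r$ embeds in $N$. An automorphism of $\Lambda$ preserves $\fm\subset\Lambda_{\mathrm{red}}$, because this point is the support of the nilradical. It therefore preserves the isomorphism class of $E$. So $r$ is invariant under semilinear isomorphisms.

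By Lemma \ref{ring}(2) and Mayer--Vietoris, $K^2(X)$ embeds in $\HC^2(A)^2$. Applying $\Hom_B(E,-)$ and Lemma \ref{ring}(3), we find $r(K^2(X))\le2$. As this number is finite, \eqref{incl} yields
\[
r(\HC^2_\ab(\Qch(X)))\le r(K^2(X))<r(\HC^2(X)).\qedhere
\]
\end{proof}

\subsection{A separated example}
Let $C\subset k^\NN$ be the algebra of eventually constant sequences, and let $e_n\in C$ be the idempotent supported at $n$. Put $S=\Spec C=\NN\cup\{\infty\}$.

\begin{theorem}\label{ex2}
Let $X$ be the complement of the closed point $(\fm,\infty)$ in the affine scheme $U\times S$. Then $X$ is separated, $\rho$ is not surjective in degree $2$, and the graded rings $\HC^*_\ab(\Qch(X))$ and $\HC^*(X)$ are not isomorphic.
\end{theorem}
\begin{proof}
Write $U_n=U\times\{n\}$ and $W_n=W\times\{n\}$. Then $X=X_0\cup X_1$, where
\[
X_0=W\times S,\qquad X_1=\coprod_nU_n,\qquad X_0\cap X_1=\coprod_nW_n.
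\]
The scheme $X_0$ is the union of the two affines $\Spec(B_x\otimes C)$ and $\Spec(B_y\otimes C)$. So for quasi-coherent $F$, Mayer--Vietoris gives
\begin{equation}\label{H2}
H^2(X,F)=\operatorname{coker}\Bigl(H^1(X_0,F)\to\prod_nH^1(W_n,F)\Bigr).
\end{equation}
In particular $H^2(X,\cO)=E^\NN/(E\otimes C)$. For a $C$-module $N$, let $N^\infty$ be the submodule of elements killed by every $e_n$. The functor $(-)^\infty$ is left exact and vanishes on free modules.

\smallskip\noindent\textbf{Step 1.} We show that $\HC^2(X)^\infty=H^2(X,\cO)$. Every $e_n$ kills $H^2(X,\cO)$, so we need $K^2(X)^\infty=0$. By Lemma \ref{ring}(2), $K^2(X)$ embeds in $K^2(X_0)\oplus\prod_nK^2(U_n)$. Clearly $(-)^\infty$ vanishes on the second summand.

Let $D$ be one of $B_x,B_y,B_{xy}$. The ring $C\otimes C$ is absolutely flat, so $C\otimes^L_{C\otimes C}C=C$. Together with the fact that $D\otimes D$ is noetherian, this gives
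\[
\HC^*(D\otimes C)=\Ext^*_{D\otimes D}(D,D\otimes C)=\HC^*(D)\otimes C.
\]
In degree one this is the identification $\Der(D\otimes C)=\Der(D)\otimes C$, which is compatible with localization. Mayer--Vietoris for $X_0$ now gives an exact sequence
\[
0\to\frac{\Der(B_{xy})}{\Der(B_x)+\Der(B_y)}\otimes C\to K^2(X_0)\to\bigl(\HC^2(B_x)\oplus\HC^2(B_y)\bigr)\otimes C.
\]
The outer terms are free over $C$, so $K^2(X_0)^\infty=0$.

\smallskip\noindent\textbf{Step 2.} We show that $x$ and $y$ act locally nilpotently on $\HC^2_\ab(\Qch(X))^\infty$. By Step 1, an element $c$ of this module is the class of a sequence $(\xi_n)\in E^\NN$. Choose an embedding $\cO\to F$ with $F\in\fq$. By \eqref{efface} and \eqref{H2}, there is a \emph{single} class $\eta\in H^1(X_0,F)$ whose restriction to each $W_n$ is the image of $\xi_n$. The \v Cech description of $H^1(X_0,F)$ shows that $x^N\eta=y^N\eta=0$ for some $N$.

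Let $F_n\in\fq$ be the direct image of $\widetilde{A'}$ from $U_n$. The natural map $\cO\to F_n$ extends to $F$. Hence $x^N\xi_n$ and $y^N\xi_n$ vanish in $H^1(W_n,F_n)$, and by Lemma \ref{ring}(1) they vanish in $E$. Since $N$ does not depend on $n$, we get $x^Nc=y^Nc=0$.

On the other hand, no power of $x$ kills the class of $(x^{-n}y^{-1})_n$ in $E^\NN/(E\otimes C)$. So this class is not in the image of $\rho$.

\smallskip\noindent\textbf{Step 3.} The ring $\Lambda=\Gamma(X,\cO)$ consists of the sequences in $A$ whose image in $B$ is eventually constant. Its primitive idempotents are the $e_n$. An isomorphism of the two graded rings would therefore permute the $e_n$, and would map $\HC^2_\ab(\Qch(X))^\infty$ onto $\HC^2(X)^\infty$.

It would also preserve the ideal $\mathfrak n\subset\Lambda$ of sequences with all terms in $\fm\oplus E$. Indeed, $\fm\oplus E$ is the only prime in the support of the nilradical of $\Lambda e_n=A$. Now $\mathfrak n=x\Lambda+y\Lambda+E^\NN$, and $E^\NN$ has square zero. By Step 2, every element of $\mathfrak n$ acts locally nilpotently on $\HC^2_\ab(\Qch(X))^\infty$, whereas $x\in\mathfrak n$ does not act locally nilpotently on $\HC^2(X)^\infty$. This is a contradiction.
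\end{proof}

\subsection{Coherent sheaves}
Our last example shows that the final assertion of Corollary \ref{cases} does not extend to locally noetherian schemes.

\begin{theorem}\label{ex3}
Let $X$ be obtained by gluing copies $V_n$, $n\in\NN$, of $\Spec B$ along $W$. Then $X$ is smooth over $k$, and the graded rings $\HC^*_\ab(\coh(X))$ and $\HC^*(X)$ are not isomorphic.
\end{theorem}
\begin{proof}
\textbf{Step 1.} For flabby $F$ the sequence
\[
0\to F(X)\to F(W)\oplus\prod_nF(V_n)\to\prod_nF(W)\to0
\]
is exact. It follows that $H^0(X,\cO)=B$, $H^1(X,\cO)=0$ and $H^2(X,\cO)=E^\NN/E$. The $B$-module $E$ is torsion, faithful and countably generated. So $B$ embeds in $E^\NN$, and $E^\NN/E$ has infinite rank. Hence $\HC^2(X)$ has infinite rank over $B$.

By Theorem \ref{swan} and the Koszul resolution of the diagonal, $H^q\cC$ is the $q$-th exterior power of the tangent sheaf, which is $\cO^2$. Since $H^1(X,\cO^2)=0$, the module $K^2(X)$ embeds in $H^0(X,H^2\cC)=B$.

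\smallskip\noindent\textbf{Step 2.} Put $\fb=\coh(X)$ and $\fj=\Inj\Ind\fb$. Let $Y'$ be the $\fj$-$\fb$-bimodule $Y'(M,J)=\Hom(M,J)$, and let $Y$ be as in Proposition \ref{basic}. The colimit functor $\Ind\fb\to\Mod(X)$ is exact and has a right adjoint $g$. Thus $g$ maps $\fii$ to $\fj$, and $Y'(M,gI)=Y(M,I)$. By \eqref{gp} and Proposition \ref{basic}, restriction along $g$ defines a map
\[
\CC_\ab(\coh(X))\simeq\RHom_{\fj^\op\otimes\fb}(Y',Y')\to\RHom_{\fii^\op\otimes\fb}(Y,Y)\simeq\CC(X),
\]
which is multiplicative on cohomology.

Under \eqref{swap} this map is induced by a morphism of $\fb$-bimodules. By \eqref{yon}, that morphism is on cohomology the natural map $\Ext^q_{\coh(X)}\to\Ext^q_X$; here we use that $\Ext$ in $\fb$ and in $\Ind\fb$ agree \cite[Prop.\ 2.14]{LVdef}. Since $\coh(X)$ is closed under extensions in $\Mod(X)$, the natural map is bijective for $q\le1$, and hence injective for $q=2$. So its cone has cohomology only in degrees $\ge2$.

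By (H1), $\HC^0_\ab(\coh(X))=B$, and $\HC^2_\ab(\coh(X))$ is a submodule of $\HC^2(X)$. For $c$ in this submodule, $\chi_\cO(c)$ comes from $\Ext^2_{\coh(X)}(\cO,\cO)$.

\smallskip\noindent\textbf{Step 3.} Such a class is killed by an embedding $\cO\to M$ with $M$ coherent. As $W$ is noetherian, integral and quasi-affine, there is a map $M|_W\to\cO_W$ sending the image of $1$ to some $f\ne0$ in $B$. The direct image of $\cO_W$ on $X$ is $\cO_X$, so this map extends to $M\to\cO_X$. Hence $f\chi_\cO(c)=0$.

Thus the image of $\HC^2_\ab(\coh(X))$ in $H^2(X,\cO)$ is torsion, and the kernel lies in $K^2(X)\subset B$. So $\HC^2_\ab(\coh(X))$ has rank at most one over $B$, while $\HC^2(X)$ has infinite rank. Rank is invariant under semilinear isomorphisms, which finishes the proof.
\end{proof}

\end{document}
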